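\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\F}{\mathbb F}
\newcommand{\cC}{\mathcal C}

\title{Color isomorphic even cycles and the limits of algebraic colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conlon and Tyomkyn asked whether $K_n$ has a proper edge-coloring with $O(n)$ colors and no two vertex-disjoint color-isomorphic $4$-cycles. Ge, Jing, Xu and Zhang gave an algebraic coloring with no three. We show that two cannot be reached algebraically: every coloring of a dense graph with $O(n)$ colors that is defined by boundedly many polynomial equations of bounded degree, in any dimension and any characteristic, contains two such cycles. If the equations exclude the two cycles over the algebraic closure, then $\Omega(n^{4/3})$ colors are needed. The obstruction comes from isomorphisms that exchange the two sides of a bipartite graph, and it disappears without them: we properly color $K_{n,n}$ with $(4+o(1))n$ colors so that all $2\times2$ submatrices of the color matrix are distinct. The same coloring has no $2^\ell-1$ vertex-disjoint color-isomorphic copies of $C_{2\ell}$, for every $\ell\geqslant2$. The question for arbitrary colorings remains open.
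\end{abstract}

\noindent{\it Key words and phrases\/}: Edge-coloring, repeated pattern, even cycle, algebraic construction.

\smallskip
\noindent{\it AMS subject classifications\/}: 05C15, 05C35, 11T06, 14G15.

\section{Introduction}

Much of the literature on proper edge-colorings looks for a single rainbow subgraph. Conlon and Tyomkyn~\cite{CT} proposed looking instead for several subgraphs that carry the same colors. Two copies of a graph $H$ are \emph{color-isomorphic} if some isomorphism between them preserves the colors. Let $f_k(n,H)$ be the least number of colors in a proper edge-coloring of $K_n$ without $k$ vertex-disjoint color-isomorphic copies of $H$. The following is known for even cycles. For other bipartite graphs, see~\cite{LY,XG}.

\begin{theorem}[\cite{CT,GJXZ,J}]\label{thm:known}
Let $k,\ell\geqslant2$.

\noindent\emph{(i)} $f_k(n,C_{2\ell})=O\big(n^{\frac{k\ell-1}{(k-1)\ell}}\big)$ and $f_k(n,C_{2\ell})=\Omega\big(n^{\frac{k(\ell-1)}{(k-1)\ell}}\big)$.

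\noindent\emph{(ii)} $f_k(n,C_{2\ell})=\Theta(n)$ if $k$ is large enough in terms of $\ell$.

\noindent\emph{(iii)} $f_3(n,C_4)=\Theta(n)$.
\end{theorem}

The lower bound in (i) is due to Janzer~\cite{J}. The upper bound in (i) and part (ii) are from~\cite{CT}, where (ii) is proved with a random polynomial. Part (iii) is due to Ge, Jing, Xu and Zhang~\cite{GJXZ}, who color the edge $xy$ by $x^2+xy+y^2$ on an interval of $\F_p$. This leaves one case of the $4$-cycle, where the known bounds are $\Omega(n)$ and $O(n^{3/2})$.

\begin{problem}[\cite{CT}]\label{prob:main}
Is $f_2(n,C_4)=\Theta(n)$?
\end{problem}

In~\cite{GJXZ}, part (iii) is offered as possible evidence for a positive answer, and one might hope that a better polynomial would give it. Our first result shows that no polynomial, or system of polynomials, does so.

\begin{definition}\label{def:alg}
Let $G$ be a graph with vertices in $\F_q^r$, and let $\chi$ be an edge-coloring, not necessarily proper, with colors in $\F_q^r$. We call $\chi$ \emph{$M$-algebraic} if every color class has maximum degree at most $M$ and the following holds. There is a variety $V$ in affine space of dimension $M\geqslant 3r$, defined by at most $M$ polynomials over $\F_q$ of degree at most $M$, whose first three blocks of $r$ coordinates $x,y,a$ satisfy:
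\begin{itemize}
\item for every $e\in V(\F_q)$, the pair $x(e)y(e)$ is an edge of color $a(e)$;
\item every edge arises from at least one and at most $M$ points $e\in V(\F_q)$.
\end{itemize}
\end{definition}

The remaining coordinates allow inequations, case distinctions, and power residue conditions on vertices or edges. More generally, by the description of definable sets in~\cite{CDM}, they allow any fixed first-order formula in the language of rings.

We call two vertex-disjoint color-isomorphic $4$-cycles a \emph{repeat}. For $q$ prime, two vectors are \emph{$\delta$-close} if every coordinate of their difference is the residue of an integer of absolute value at most $\delta q$.

\begin{theorem}\label{thm:main}
For all $M$ and $\delta>0$ there are $c>0$ and $n_0$ such that the following holds. Let $G$ have $n\geqslant n_0$ vertices and at least $n^2/M$ edges. Then every $M$-algebraic coloring of $G$ over $\F_q$ with at most $cqn$ colors contains a repeat.

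If $q$ is prime, then for all but at most $\delta n^2$ edges $xy$ there is a repeat each of whose vertices is $\delta$-close to $x$ or to $y$.
\end{theorem}

Since $n\leqslant q^M$, an $M$-algebraic coloring of $K_n$ without a repeat has $\Omega(n^{1+1/M})$ colors. So Problem~\ref{prob:main} has a negative answer for algebraic colorings. The second statement shows that restricting the vertices to intervals, as in~\cite{GJXZ}, does not help. Hence the number $3$ in Theorem~\ref{thm:known}~(iii) is optimal for all constructions of that kind. A result in a similar spirit for the Zarankiewicz problem, with a topological proof, is due to Blagojevi\'c, Bukh and Karasev~\cite{BBK}.

The resultant method suggested in~\cite{GJXZ} controls solutions over the algebraic closure. For such arguments we get an exponent that does not depend on $M$. A \emph{geometric repeat} is a list of eight points of $V(\overline{\F}_q)$ whose coordinates $x,y,a$ describe a repeat.

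\begin{theorem}\label{thm:geom}
Let $G$ have $n$ vertices and at least $n^2/M$ edges. Every $M$-algebraic coloring of $G$ without a geometric repeat uses $\Omega_M(n^{4/3})$ colors.
\end{theorem}

Both proofs use the isomorphisms that exchange the rows and the columns of a $2\times2$ pattern. Our next result shows that this is essential. Without these isomorphisms, the bipartite form of Problem~\ref{prob:main} has a positive answer.

\begin{theorem}\label{thm:bip}
There is a proper edge-coloring of $K_{n,n}$ with $(4+o(1))n$ colors that has the following properties.

\noindent\emph{(i)} No two distinct $4$-cycles are color-isomorphic by an isomorphism that preserves the two sides.

\noindent\emph{(ii)} For every $\ell\geqslant2$, there are no $2^\ell-1$ vertex-disjoint color-isomorphic copies of $C_{2\ell}$.

\noindent\emph{(iii)} Some subgraph $K_{m,n}$ with $m=\Omega(\sqrt n)$ contains no repeat.
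\end{theorem}

The base $2$ in (ii) cannot be lowered by counting the complex solutions for another rational function.

\begin{proposition}\label{prop:base}
Let $P\in\mathbb C(x,y)$ depend on both variables, and let $\ell\geqslant3$. For some $a_i,b_i\in\mathbb C$, the system $P(x_i,y_i)=a_i$, $P(x_{i+1},y_i)=b_i$ \textup{(}$i\in\mathbb Z_\ell$\textup{)} has at least $2^{\ell-3}$ solutions whose $2\ell$ coordinates are distinct.
\end{proposition}

We stress that we do not settle Problem~\ref{prob:main} itself. Our lower bounds say nothing about non-algebraic colorings, including arbitrary refinements of algebraic ones.

Section~\ref{sec:C4} contains the proofs of Theorems~\ref{thm:main} and~\ref{thm:geom}. Section~\ref{sec:bip} contains those of Theorem~\ref{thm:bip} and Proposition~\ref{prop:base}. Open questions are collected in Section~\ref{sec:end}.

\section{Even cycle $C_4$}\label{sec:C4}

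Here is the idea. View a $4$-cycle as a $2\times2$ matrix of colors. A cycle whose matrix is symmetric is color-isomorphic to itself by transposition, and such cycles always exist. Suppose that no pattern is repeated. With $O(n)$ colors, the map from cycles to matrices is then an injection between varieties of the same dimension. Over a finite field, this forces it to be almost onto a neighborhood of a symmetric matrix. But then some non-symmetric matrix occurs together with its transpose. Most of the work goes into making ``neighborhood'' precise in every characteristic, and into making the two cycles disjoint.

We prove both theorems by contradiction. Fix $M$ and $\delta$, take a sequence of counterexamples with $n\to\infty$, and let $K$ be the ultraproduct of their fields. It is a perfect field. Varieties are reduced and separated, but may be reducible. A variety or morphism over $K$ corresponds to a sequence of such objects of bounded complexity over the fields $\F_q$. We use the same letter for both, and take all asymptotics along the ultrafilter. We need four standard facts.

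\begin{itemize}
\item[(F1)] (Lang--Weil~\cite{LW}.) A variety $Z$ of dimension $s$ has $O(q^s)$ rational points, and $(1+o(1))q^s$ if it is absolutely irreducible. In that case a morphism with $t$-dimensional image takes $\Theta(q^t)$ values on $Z(\F_q)$. In general, $Z(K)$ is covered by finitely many absolutely irreducible closed subvarieties. So if $|Z(\F_q)|=\Omega(q^s)$, then $Z$ has an absolutely irreducible component of dimension $s$.

\item[(F2)] Call a morphism \emph{good} if it is a finite universal homeomorphism followed by an \'etale morphism. A dominant generically finite morphism of irreducible varieties is good on a dense open subset of its source, as one sees by splitting the field extension into its separable and purely inseparable parts. Good morphisms have finite fibers and are stable under products and base change. If the target of a good morphism has pure dimension $s$, or is geometrically unibranch, then the same holds for its source. Smooth varieties are geometrically unibranch. In a geometrically unibranch variety, a connected component with a rational point is absolutely irreducible.

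\item[(F3)] Let $f$ be good, and let $u,u'$ be morphisms from a connected variety with $fu=fu'$. If $u$ and $u'$ agree at one point, then they agree everywhere. Indeed, the diagonal of $f$ is open and closed.

\item[(F4)] (\cite[Tag 02LK]{Stacks}.) Let $z$ be a rational point that is isolated in its fiber under $f:Z\to S$. Then there are an \'etale morphism $U\to S$, a rational point $u\in U$ over $f(z)$, and an open subvariety of $Z\times_SU$ that is finite over $U$ and whose only point over $u$ is $(z,u)$.
\end{itemize}

The first lemma is needed only for the statement about closeness.

\begin{lemma}\label{lem:close}
Suppose that $q$ is prime. Let $Z$ be absolutely irreducible of dimension $s$, let $\phi:Z\to\mathbb A^t$ be a morphism, let $z_0\in Z(\F_q)$, and fix $0<\delta<1/2$. Then $\phi(z)$ is $\delta$-close to $\phi(z_0)$ for $\Omega(q^s)$ points $z\in Z(\F_q)$.
\end{lemma}

\begin{proof}
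Choose $L$ such that $\cos^{2L}(\pi\delta)<\frac12(2L+1)^{-t}$, and put $F(w)=\prod_{i=1}^t\cos^{2L}(\pi w_i/q)$ for $w\in\F_q^t$. This is a combination of boundedly many additive characters with nonnegative coefficients, and its constant coefficient is at least $(2L+1)^{-t}$.

Fix $h\in\F_q^t$. If the function $h\cdot(\phi(z)-\phi(z_0))$ is constant on $Z$, then it is zero. Otherwise its exponential sum over $Z(\F_q)$ is $O(q^{s-1/2})$, by the bounds of Weil and Deligne (see~\cite{Kow}). So the average of $F(\phi(z)-\phi(z_0))$ is at least $(2L+1)^{-t}-o(1)$. We always have $F\leqslant1$, and the points that are not $\delta$-close contribute at most $\cos^{2L}(\pi\delta)$ to this average. The lemma follows.
\end{proof}

Next we replace $V$ by well-behaved pieces.

\begin{lemma}\label{lem:pieces}
We have $n=\Theta(q^d)$ for an integer $d\geqslant1$. All but $o(n^2)$ edges arise from rational points of finitely many smooth absolutely irreducible subvarieties $E\subseteq V$ of dimension $2d$, each with the following properties.

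The maps $x,y,a$ send $E$ dominantly to smooth absolutely irreducible varieties $X,Y,A$, where $\dim X=\dim Y=d\leqslant\dim A$. The map $a$ is flat, $x\neq y$ everywhere on $E$, and each of $(x,y)$, $(x,a)$, $(y,a)$ is a good morphism onto a locally closed subvariety. The coloring uses $\Omega(q^{\dim A})$ colors.
\end{lemma}

\begin{proof}
Cover $V(K)$ as in (F1), and let $s$ be the largest dimension that occurs. Since $|V(\F_q)|=\Theta(n^2)$, we have $n^2=\Theta(q^s)$. Pieces of smaller dimension give $o(n^2)$ edges.

Let $E$ be a piece of dimension $s$. The maps $x$ and $y$ take at most $n$ values on $E(\F_q)$, so their images have dimension at most $s/2$ by (F1). The maps $(x,y)$, $(x,a)$ and $(y,a)$ are at most $M^2$-to-one on $E(\F_q)$, so their images have dimension $s$. Hence the images of $x$ and $y$ both have dimension $d=s/2$, and that of $a$ has dimension at least $d$. The remaining properties hold on a dense open subset of $E$, and passing to it loses $o(n^2)$ edges. The count of colors follows from (F1).
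\end{proof}

Fix such an $E$ and put $m=2d-\dim A$, the dimension of the fibers of $a$. The variety of closed walks of length four is
\[
\cC=\{(e_{ij})_{i,j\in\{1,2\}}\in E^4:\ x(e_{i1})=x(e_{i2}),\ y(e_{1j})=y(e_{2j})\}.
\]
For $C\in\cC$, write $x_i=x(e_{ij})$, $y_j=y(e_{ij})$ and $a_{ij}=a(e_{ij})$. We use primes for the coordinates of further points $C',C''$. The map $\cC\to X^2\times Y^2$ is a base change of $(x,y)^4$. So $\cC$ is geometrically unibranch of pure dimension $4d$.

Let $\pi:\cC\to A^4$ send $C$ to the matrix $(a_{ij})$, and let $\tau$ denote transposition. Two $4$-cycles $C,C'$ are color-isomorphic if $\pi(C')=\pi(C)$ or $\pi(C')=\tau\pi(C)$. In the second case the isomorphism is $x_i\mapsto y_i'$, $y_j\mapsto x_j'$.

Let $\Sigma\subseteq\cC$ be defined by $a_{12}=a_{21}$. The map $(e_{12},e_{21}):\Sigma\to E\times_AE$ is a base change of $(x,y)^2$, so $\Sigma$ has pure dimension $2d+m$. Let $\Sigma^0$ be an irreducible component containing the diagonal $\{(e,e,e,e):e\in E\}$.

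If $m\geqslant1$, then a general point of $\Sigma^0$ has four distinct vertices. Indeed, $x_i\ne y_j$ on all of $\cC$. If $x_1=x_2$ or $y_1=y_2$ held on all of $\Sigma^0$, then (F3) would give $e_{12}=e_{21}$ there, and so $\dim\Sigma^0\leqslant2d$.

\begin{lemma}\label{lem:disjoint}
Let $C_0\in\Sigma$ have four distinct vertices. Let $Z$ be irreducible, and let $(C,C'):Z\to\cC^2$ be a morphism whose image contains $(C_0,C_0)$.

\noindent\emph{(i)} If $\pi(C')=\pi(C)$ on $Z$, then either $C=C'$ on $Z$, or a general point of $Z$ gives a repeat.

\noindent\emph{(ii)} If $\pi(C')=\tau\pi(C)$ on $Z$, then either $e_{ii}=e'_{ii}$ on $Z$ for some $i$, or a general point of $Z$ gives a repeat.
\end{lemma}

\begin{proof}
At $(C_0,C_0)$, the only coincidences among the eight vertices are $x_i=x_i'$ and $y_i=y_i'$. Since $Z$ is irreducible, a general point gives a repeat unless one of these equalities holds on all of $Z$. Suppose that one does. In both cases $a_{ii}=a'_{ii}$, so (F3) gives $e_{ii}=e_{ii}'$ on $Z$. This proves (ii). In case (i), the same argument applies in turn to the other three edges, and gives $C=C'$.
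\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Our counterexamples use $o(qn)$ colors, and we may assume that $\delta<1/2$. Call an edge \emph{bad} if there is no repeat, or if $q$ is prime and there is no repeat close to this edge in the sense of the theorem. There are $\Omega(n^2)$ bad edges. So one of them comes from a rational point $e_0$ of a piece $E$ as in Lemma~\ref{lem:pieces}. When $q$ is not prime, all mentions of closeness below should be ignored.

Since there are $o(q^{d+1})$ colors, we have $\dim A=m=d$. Hence $(x,a):E\to X\times A$ and $(y,a):E\to Y\times A$ are good. It follows that $E\times_AE$ and $\Sigma$ are geometrically unibranch. So $\Sigma^0$ is a connected component of $\Sigma$, and it is absolutely irreducible of dimension $3d$. By Lemma~\ref{lem:close}, it has $\Omega(q^{3d})$ rational points whose four vertices are distinct and $\delta/2$-close to the corresponding vertices of $(e_0,e_0,e_0,e_0)$.

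\medskip
\noindent\emph{Step 1: choosing a symmetric cycle.}
Suppose that $\pi(\Sigma^0)$ has dimension less than $3d$. Then $\Omega(q)$ of these points have the same color matrix, and they give $\Omega(q)$ labelled $4$-cycles. Each vertex lies in at most $4M^3$ of these cycles, so two of them are disjoint. This contradicts the choice of $e_0$.

Thus $\pi$ is generically finite on $\Sigma^0$. We can therefore choose one of these points, $C_0$, that is isolated in its fiber under $\pi|_{\Sigma^0}$. Every preimage of the symmetric matrix $\pi(C_0)$ lies in $\Sigma$, and $\Sigma^0$ is open in $\Sigma$. So $C_0$ is isolated in its fiber under both $\pi$ and $\tau\pi$ on all of $\cC$.

It now suffices to find an absolutely irreducible variety $Z$ with a morphism to $\cC^2$, such that a rational point maps to $(C_0,C_0)$ and a general point gives a repeat. Indeed, (F1) and Lemma~\ref{lem:close} then provide a repeat that is $\delta/2$-close to $(C_0,C_0)$.

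\medskip
\noindent\emph{Step 2: counting in a neighborhood.}
Apply (F4) to $\pi$ and to $\tau\pi$ at $C_0$, and take the fiber product of the two neighborhoods. We obtain an \'etale morphism $U\to A^4$, a rational point $u\in U$, and open subvarieties
\[
V_1\subseteq\cC\times_{\pi}U,\qquad V_2\subseteq\cC\times_{\tau\pi}U.
\]
Each $V_i$ is finite over $U$, and $(C_0,u)$ is its only point over $u$. Replace $U,V_1,V_2$ by the connected components of the marked points. By (F2), all three are then absolutely irreducible of dimension $4d$, so each has $(1+o(1))q^{4d}$ rational points.

By pigeonhole, at least $(1+o(1))q^{4d}$ pairs of distinct rational points of the disjoint union $V_1\sqcup V_2$ have the same image in $U$. By (F1), some $V_i\times_UV_j$ with $i\leqslant j$ has an absolutely irreducible component $Z$ of dimension $4d$, which is not the diagonal if $i=j$. Since $Z$ is finite over $U$ and has the same dimension, it maps onto $U$. Hence it contains the unique point of $V_i\times_U V_j$ over $u$. This point is rational and maps to $(C_0,C_0)$.

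If $i=j$, we are done by Lemma~\ref{lem:disjoint}~(i). If $i\neq j$, then $\pi(C')=\tau\pi(C)$ on $Z$. By Lemma~\ref{lem:disjoint}~(ii), we are done unless $e_{11}=e_{11}'$ on $Z$ or $e_{22}=e_{22}'$ on $Z$.

\medskip
\noindent\emph{Step 3: the two cycles always share an edge.}
For $i=1,2$, let
\[
\Theta_i=\{(C,C')\in\cC^2:\ e'_{ii}=e_{ii},\ a'_{12}=a_{21},\ a'_{21}=a_{12}\}.
\]
Given $C$, a point of $\Theta_1$ is obtained by choosing $e'_{12}$ with prescribed $(x,a)$, then $e'_{21}$ with prescribed $(y,a)$, and then $e'_{22}$ with prescribed $(x,y)$. So $\Theta_1\to\cC$ is a composition of good morphisms, and the same holds for $\Theta_2$. Let $\Theta_i^0$ be the connected component containing $\{(C,C):C\in\Sigma^0\}$. It is absolutely irreducible of dimension $4d$.

The map $Z\to\cC^2$ has finite fibers. Its image contains $(C_0,C_0)$ and lies in some $\Theta_i$, so it is dense in $\Theta_i^0$. Therefore $\pi(C')=\tau\pi(C)$ on this $\Theta_i^0$. Exchanging the indices $1$ and $2$ throughout preserves $\Sigma^0$ and swaps $\Theta_1^0$ with $\Theta_2^0$. So the identity holds on both.

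Let $Z'$ be the connected component of
\[
\{(C,C',C''):\ (C,C')\in\Theta_1,\ (C,C'')\in\Theta_2\}
\]
that contains $(C_0,C_0,C_0)$. By (F2), it is absolutely irreducible of dimension $4d$. On $Z'$ we have $\pi(C')=\tau\pi(C)=\pi(C'')$.

Suppose that $C'=C''$ on $Z'$. Then $C'$ shares both $e_{11}$ and $e_{22}$ with $C$, so it has the same vertices, and $C'=C$ by (F3). Hence $C\in\Sigma$ on all of $Z'$. This is impossible, because $Z'\to\cC$ has finite fibers and $\dim\Sigma=3d$. By Lemma~\ref{lem:disjoint}~(i), the pair $(C',C'')$ is therefore a repeat at a general point of $Z'$. So $Z'$ is the variety required in Step~1.
\end{proof}

Step~2 is a local form of the classical equivalence between injectivity and surjectivity for covers over finite fields (see~\cite{GTZ}). The identity in Step~3 is the Thomsen closure condition from web geometry.

\begin{proof}[Proof of Theorem~\ref{thm:geom}]
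Our counterexamples use $o(n^{4/3})$ colors. Take a piece $E$ as in Lemma~\ref{lem:pieces}. Then $\dim A<4d/3$, which is equivalent to
\[
4m>2d+m.
\]
We work over $\overline K$. A repeat there gives a geometric repeat in almost all of the counterexamples.

Choose $C_0\in\Sigma^0$ with four distinct vertices. Since $A$ is smooth, the condition $\pi(C')=\tau\pi(C)$ is given locally by $4\dim A$ equations on $\cC^2$. So its solution set has an irreducible component $Z$ through $(C_0,C_0)$ of dimension at least $8d-4\dim A=4m$. By Lemma~\ref{lem:disjoint}~(ii) and symmetry, we may assume that $e_{11}=e'_{11}$ on $Z$.

If also $x_2=x_2'$ or $y_2=y_2'$ on $Z$, then (F3) gives $e_{22}=e'_{22}$, and then $C=C'\in\Sigma$. This contradicts $\dim Z>2d+m$. So at a general point $z\in Z$, the six vertices $x_1,y_1,x_2,y_2,x_2',y_2'$ are distinct.

The target of $(e_{22},e'_{22}):Z\to E\times_AE$ has dimension $2d+m$. Hence the fiber through $z$ contains an irreducible curve $\Gamma$ through $z$, along which $x_2,y_2,x_2',y_2'$ are constant. At every point of $\Gamma$, the edges $x_1y_2$ and $x_2'y_1$ have the same color, and so do the edges $x_2y_1$ and $x_1y_2'$. The maps $(x,y)$, $(x,a)$ and $(y,a)$ have finite fibers. So if one of $x_1,y_1$ were constant on $\Gamma$, then the other would be constant too, and $\Gamma$ would be a point.

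Thus both $x_1$ and $y_1$ vary. Let $\tilde x_1,\tilde y_1$ be their values at a general point of $\Gamma$. Then the cycles
\[
x_1\,y_2\,\tilde x_1\,y_2'\qquad\text{and}\qquad y_1\,x_2'\,\tilde y_1\,x_2
\]
have eight distinct vertices and the same sequence of colors, a contradiction.
\end{proof}

\section{Even cycles in $K_{n,n}$}\label{sec:bip}

For Theorem~\ref{thm:bip}, we give the edge $xy$ the color $a$ for which $y=x^2+ax$. The cycles with prescribed colors then solve a system of quadratic equations, and the main point is that this system never has infinitely many solutions. The next lemma proves this by following ramification backwards along the cycle. It is close to a special case of Cohen's theorem~\cite{Coh} on the group generated by translations and powers, but we need it in positive characteristic.

\begin{lemma}\label{lem:finite}
Let $F$ be an algebraically closed field of characteristic other than $2$, and let $\ell\geqslant2$. Suppose that $a_i\neq\pm b_i$ and $b_i\neq a_{i+1}$ for all $i\in\mathbb Z_\ell$. Then the system
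\begin{equation}\label{eq:system}
x_i^2+a_ix_i=x_{i+1}^2+b_ix_{i+1}\qquad(i\in\mathbb Z_\ell)
\end{equation}
has at most $2^{\ell-1}$ solutions in $F^\ell$.
\end{lemma}

\begin{proof}
The sum of the $\ell$ equations is linear. So by B\'ezout's inequality, it suffices to show that the solution set is finite. Put $u_i=x_i+a_i/2$, $t_i=(a_{i+1}-b_i)/2$ and $c_i=(b_i^2-a_i^2)/4$. Then $t_i,c_i\neq0$, and the system becomes
\begin{equation}\label{eq:tower}
(u_{i+1}-t_i)^2=u_i^2+c_i.
\end{equation}
Suppose that the solution set contains an irreducible curve, and regard the $u_i$ as functions on it. One of them is nonconstant, so all of them are. Let $F_j=F(u_1,\dots,u_j)$. We claim that $u_j^2+c_j$ is not a square in $F_j$, for $1\leqslant j\leqslant\ell$. For $j=\ell$, this contradicts \eqref{eq:tower} with $i=\ell$.

Assume the claim for all smaller indices. Then $F_j$ is obtained from $F(u_1)$ by successively adjoining roots of irreducible quadratics. So any solution $U_1,\dots,U_j\in F((T))$ of the first $j-1$ equations in \eqref{eq:tower}, with $U_1$ nonconstant, defines an embedding $F_j\to F((T))$.

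We construct such a solution backwards, starting with $U_j=\omega+T$, where $\omega^2=-c_j$. Suppose that $i\geqslant2$ and that $U_i\in F[[T]]$ has been chosen with $U_i(0)\ne0$. Changing the sign of $U_i$ affects neither $U_i^2$ nor the equations already solved. The two values $(\pm U_i(0)-t_{i-1})^2$ are distinct, so we can fix the sign in such a way that $(U_i(0)-t_{i-1})^2\neq c_{i-1}$. Then $(U_i-t_{i-1})^2-c_{i-1}$ has a square root $U_{i-1}\in F[[T]]$, which is nonconstant and satisfies $U_{i-1}(0)\neq0$.

The resulting embedding sends $u_j^2+c_j$ to $T(2\omega+T)$, which is not a square in $F((T))$. This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bip}]
Take a prime $p\equiv1\pmod4$ with $4n<p\leqslant(4+o(1))n$. Let $X\subseteq\F_p^*$ consist of $n$ squares, no two of which sum to zero, and let $Y$ consist of $n$ non-squares. For $x\in X$ and $y\in Y$, put
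\[
\chi(xy)=\frac yx-x.
\]
The edges at $x\in X$ clearly get distinct colors. If $x\neq x'$, $a=\chi(xy)$ and $b=\chi(x'y)$, then
\[
a-b=(x'-x)\Big(\frac y{xx'}+1\Big),\qquad a+b=(x+x')\Big(\frac y{xx'}-1\Big).
\]
Since $\pm xx'$ are squares and $y$ is not, we have $a\neq\pm b$. In particular, $\chi$ is proper.

Consider a labelled cycle $x_1y_1\cdots x_\ell y_\ell$ that starts in $X$, with $\chi(x_iy_i)=a_i$ and $\chi(x_{i+1}y_i)=b_i$. Its colors satisfy the hypotheses of Lemma~\ref{lem:finite}. The vector $(x_i)$ is a nonzero solution of \eqref{eq:system}, and it determines the $y_i$. The zero vector is also a solution. So each color sequence occurs on at most $2^{\ell-1}-1$ labelled cycles that start in $X$. For $\ell=2$ this is (i). The same bound holds for cycles that start in $Y$, by shifting the labels. This gives at most $2^\ell-2$ cycles in total, which proves (ii).

For (iii), take a Sidon set of size $\Omega(\sqrt p)$ in $\F_p$. By averaging, some translate of it meets $X$ in a set $X'$ of size $\Omega(\sqrt n)$. By (i), a repeat between $X'$ and $Y$ can be labelled so that $\chi(x_iy_j)=\chi(x_j'y_i')$ for $i,j\in\{1,2\}$. Clearing denominators gives
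\[
x_j'y_j-x_iy_i'=x_ix_j'(x_i-x_j').
\]
Summing these four equations with signs $(-1)^{i+j}$, we obtain
\[
(x_1-x_2)(x_1'-x_2')(x_1+x_2-x_1'-x_2')=0.
\]
This is impossible for four distinct elements of a Sidon set.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:base}]
Let $\pi$ send $(x_1,y_1,\dots,x_\ell,y_\ell)$ to its $2\ell$ colors, and put $\rho=P_x/P_y$. The Jacobian matrix of $\pi$ is cyclic bidiagonal. Where $P_x$ and $P_y$ are finite and nonzero on all the edges, it is singular exactly when
\[
\mu:=\prod_{i}\frac{\rho(x_i,y_i)}{\rho(x_{i+1},y_i)}=1.
\]
If $\rho$ is a product $f(x)g(y)$, then $\mu=1$ identically. In that case the fiber of $\pi$ through a general point is infinite, and we are done.

Otherwise a general $4$-cycle $x_0y'x'y''$ has $\mu\neq1$. Moreover, $P$ has degree at least $2$ in one of the variables, because $\rho$ is such a product whenever $P$ is a quotient of two bi-affine polynomials. By symmetry, let this variable be $x$. For general $y_0$, there is $x_0^*\neq x_0$ with $P(x_0^*,y_0)=P(x_0,y_0)$, such that $P_x$ and $P_y$ are finite and nonzero at both points.

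Consider the closed walks with
\[
y_1=\dots=y_{\ell-2}=y_0,\qquad x_1=x_{\ell-1}=x_0,\qquad (y_{\ell-1},x_\ell,y_\ell)=(y',x',y''),
\]
and with $x_2,\dots,x_{\ell-2}\in\{x_0,x_0^*\}$. These $2^{\ell-3}$ walks all have the same colors. For each of them, the first $\ell-2$ factors of $\mu$ cancel, so $\mu\neq1$ and $\pi$ is locally biholomorphic. Hence a general nearby color sequence has at least $2^{\ell-3}$ preimages with distinct coordinates.
\end{proof}

\section{Concluding remarks}\label{sec:end}

Theorems~\ref{thm:main} and~\ref{thm:geom} suggest that the answer to Problem~\ref{prob:main} is negative.

\begin{conjecture}
$f_2(n,C_4)/n\to\infty$ as $n\to\infty$.
\end{conjecture}

A proof would have to distinguish two repeated cycles from three, by Theorem~\ref{thm:known}~(iii). If it works inside a bipartite subgraph, it must also use the isomorphisms that exchange the sides, by Theorem~\ref{thm:bip}~(i). That result can be restated in the language of~\cite{KSSS}: there are partial Latin squares of positive density with no non-degenerate cuboctahedron.

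The exponent in Theorem~\ref{thm:main} depends on $M$. The reason is that, with more colors, the geometric repeats found in Theorem~\ref{thm:geom} need not be defined over $\F_q$.

\begin{problem}
Is there an absolute constant $\varepsilon>0$ such that every $M$-algebraic coloring of $K_n$ without a repeat uses $\Omega_M(n^{1+\varepsilon})$ colors? Is there such a coloring with $O(n^{3/2-\varepsilon})$ colors?
\end{problem}

Finally, Theorem~\ref{thm:bip} does not transfer directly to $K_n$, since a cycle may meet several pieces of a decomposition into bipartite graphs. For $K_n$, Janzer's bound shows that $f_k(n,C_{2\ell})=\Theta(n)$ requires $k\geqslant\ell$. Proposition~\ref{prop:base} indicates that a subexponential value of $k$ would need a different kind of construction.

\begin{problem}
Is $f_k(n,C_{2\ell})=\Theta(n)$ for some $k=2^{o(\ell)}$?
\end{problem}

\begin{thebibliography}{99}

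\bibitem{BBK} P.~Blagojevi\'c, B.~Bukh and R.~Karasev. Tur\'an numbers for $K_{s,t}$-free graphs: topological obstructions and algebraic constructions. \emph{Israel J. Math.}, 197:199--214, 2013.

\bibitem{CDM} Z.~Chatzidakis, L.~van den Dries and A.~Macintyre. Definable sets over finite fields. \emph{J. Reine Angew. Math.}, 427:107--135, 1992.

\bibitem{Coh} S.~D. Cohen. The group of translations and positive rational powers is free. \emph{Quart. J. Math. Oxford}, 46:21--93, 1995.

\bibitem{CT} D.~Conlon and M.~Tyomkyn. Repeated patterns in proper colourings. arXiv:2002.00921.

\bibitem{GJXZ} G.~Ge, Y.~Jing, Z.~Xu and T.~Zhang. Color isomorphic even cycles and a related Ramsey problem. arXiv:2004.01932.

\bibitem{GTZ} R.~M. Guralnick, T.~J. Tucker and M.~E. Zieve. Exceptional covers and bijections on rational points. \emph{Int. Math. Res. Not.}, 2007.

\bibitem{J} O.~Janzer. Rainbow Tur\'an number of even cycles, repeated patterns and blow-ups of cycles. \emph{Israel J. Math.}, 253:813--840, 2023.

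\bibitem{Kow} E.~Kowalski. Exponential sums over definable subsets of finite fields. \emph{Israel J. Math.}, 160:219--251, 2007.

\bibitem{KSSS} M.~Kwan, A.~Sah, M.~Sawhney and M.~Simkin. Substructures in Latin squares. arXiv:2202.05088.

\bibitem{LW} S.~Lang and A.~Weil. Number of points of varieties in finite fields. \emph{Amer. J. Math.}, 76:819--827, 1954.

\bibitem{LY} X.-C. Liu and X.~Yang. On color isomorphic pairs in proper edge colourings of complete graphs. arXiv:2201.00838.

\bibitem{Stacks} The Stacks Project Authors. \emph{The Stacks Project}.

\bibitem{XG} Z.~Xu and G.~Ge. On color isomorphic subdivisions. arXiv:2009.01074.

\end{thebibliography}

\end{document}
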